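\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbf X}
\newcommand{\pO}{\partial\Omega}
\newcommand{\Oba}{\overline{\Omega}}

\title[Discontinuous eikonal equations: a short proof]{A short proof of well-posedness for discontinuous eikonal equations\\ in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the existence and uniqueness theorem of Liu, Shanmugalingam and Zhou for Monge solutions of the eikonal equation with a Borel inhomogeneous term in a complete length space. The main step is to prolong, as far as possible, a curve over which the solution drops by almost the full running cost. Such a curve can only stop at the boundary, and this identifies the solution with the value function. The argument needs no comparison principle, no variational principle and no completeness of the optical metric.
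\end{abstract}

\subjclass[2010]{35R15, 49L25, 35F30, 35D40}
\keywords{eikonal equation, metric spaces, Monge solutions, optical length}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $(\X,d)$ be a complete length space and let $\Omega\subsetneq\X$ be a bounded domain. Since $\X$ is connected, $\pO\neq\emptyset$. This note concerns the equation
\begin{equation}\label{eikonal}
|\nabla u|=f\quad\text{in }\Omega
\end{equation}
with bounded Dirichlet data $g:\pO\to\R$. The function $f$ is positive and Borel on $\Oba$, and
\begin{equation}\label{lower}
\alpha:=\inf_\Omega f>0.
\end{equation}
It need not be continuous or locally bounded.

For discontinuous $f$ in the Euclidean space, Newcomb and Su \cite{NS} proposed to measure the slope of $u$ against the least cost of travel between two points. The resulting Monge solutions were extended to more general Hamiltonians by Briani and Davini \cite{BD}. Liu, Shanmugalingam and Zhou carried the notion over to length spaces, for continuous $f$ in \cite{LSZ1} and for Borel $f$ in \cite{LSZ2}. Our aim is to simplify the proof of the main result of the latter paper, \cite[Theorem 1.1]{LSZ2}.

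\subsection{Existence and uniqueness of solutions}
A curve $\gamma:[0,\ell]\to\Oba$, $\ell\geq0$, is \emph{admissible} if it is parametrized by arc length and its cost
\[
I_f(\gamma):=\int_0^\ell f(\gamma(s))\,ds
\]
is finite. Writing $\Gamma_f(x,y)$ for the set of admissible curves from $x$ to $y$, we assume throughout that
\begin{equation}\label{connect}
\Gamma_f(x,y)\neq\emptyset\quad\text{for all }x,y\in\Oba.
\end{equation}
The \emph{optical length} is $L_f(x,y):=\inf\{I_f(\gamma):\gamma\in\Gamma_f(x,y)\}$. A function $v$, locally bounded in $\Omega$ with respect to $L_f$, is a \emph{Monge solution} of \eqref{eikonal} if
\begin{equation}\label{monge}
\limsup_{L_f(x,y)\to0,\ y\neq x}\frac{v(x)-v(y)}{L_f(x,y)}=1\quad\text{for every }x\in\Omega.
\end{equation}
Replacing $=$ by $\leq$ or $\geq$ defines \emph{subsolutions} and \emph{supersolutions}, respectively. For $v:\Oba\to\R$, the Dirichlet condition is understood as
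\begin{equation}\label{bdry}
\lim_{\delta\to0}\ \sup\{|v(x)-g(y)|: x\in\Oba,\ y\in\pO,\ d(x,y)\leq\delta\}=0.
\end{equation}

Set $\Omega_r=\{x\in\Omega:d(x,\pO)>r\}$. The theorem refers to the following conditions:
\begin{gather}
g(x)\leq L_f(x,y)+g(y)\quad\text{for all }x,y\in\pO,\label{compat}\\
\lim_{r\to0}\ \sup\{L_f(x,y):x,y\in\Oba\setminus\Omega_r,\ d(x,y)\leq r\}=0,\label{uc-bdry}\\
\lim_{r\to0}\ \sup\{L_f(x,y):x,y\in\Oba,\ d(x,y)\leq r\}=0.\label{uc}
\end{gather}

\begin{thm}[Existence and uniqueness {\cite[Theorem 1.1]{LSZ2}}]\label{main}
In the setting above, with \eqref{lower} and \eqref{connect} in force, define
\begin{equation}\label{value}
u(x):=\inf_{y\in\pO}\{L_f(x,y)+g(y)\},\quad x\in\Oba.
\end{equation}
\begin{enumerate}
\item[(i)] The function $u$ is $1$-Lipschitz on $\Oba$ with respect to $L_f$, and it is a Monge solution of \eqref{eikonal}.
\item[(ii)] Suppose that \eqref{compat} and \eqref{uc-bdry} hold and that $(\Oba,L_f)$ is bounded. Then $u$ satisfies \eqref{bdry}. It is the only Monge solution that satisfies \eqref{bdry} and is upper semicontinuous in $\Omega$ with respect to $L_f$.
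\item[(iii)] Suppose that \eqref{compat} and \eqref{uc} hold. Then the conclusions of {\rm(ii)} hold, and $u$ is uniformly continuous on $\Oba$ with respect to $d$.
\end{enumerate}
\end{thm}

We have made the uniqueness class explicit. Semicontinuity is not displayed in the statement of \cite[Theorem 1.1]{LSZ2}, but it is a hypothesis of the comparison principle \cite[Theorem 3.4]{LSZ2} from which uniqueness is deduced there. Without it uniqueness is false, even for $f\equiv1$ on an interval (Example \ref{jump}). Our class contains every solution that is continuous with respect to either $d$ or $L_f$. Unlike that comparison principle, we do not assume that solutions are bounded.

\subsection{Method of proof and earlier work}
The uniqueness proof in \cite{LSZ2} has three stages. The space $(\Oba,L_f)$ is first shown to be complete. Ekeland's variational principle \cite{Ek} is then applied in this space, with parameters that keep the almost maximizing point away from $\pO$, to obtain a comparison principle. Finally, two solutions are compared in a boundary layer.

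We show directly that a solution $v$ is given by \eqref{value}. Along any curve in $\Omega$, $v$ changes by at most the cost (Lemma \ref{sub}), which gives $v\leq u$. For the converse, fix $\lambda<1$ and consider the curves from a given point over which $v$ drops, from the first point to the last, by at least $\lambda$ times the cost. Because $L_f$ is an infimum over curves, \eqref{monge} says that such a curve can be prolonged whenever it ends in $\Omega$. A maximal one therefore ends on $\pO$, and this gives $v\geq u$ (Lemma \ref{super}).

Taking a maximal element is also the idea behind Ekeland's principle; see \cite{BB}. The saving comes from ordering curves rather than points. The union of a chain is already a curve of finite length and cost, so there is no $L_f$-Cauchy sequence to construct and control. Moreover, the maximal element is itself a competitor in \eqref{value}, so no comparison of two solutions is needed.

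Several ingredients are known. Part (i) is the usual dynamic programming argument, as in \cite{GHN,LSZ2}. Continuity along curves and the integral inequality for subsolutions are used by Giga, Hamamuki and Nakayasu \cite{GHN}. Lemma \ref{sub} is a standard one-dimensional argument; a version for $f\equiv1$ is in Liu and Wiranata \cite[Theorem 2.2]{LW}, where supersolutions are again treated by Ekeland's principle. Daniilidis and Salas \cite{DS} prove uniqueness for prescribed slopes by transfinite descent sequences. The closest argument to ours is that of Salas, Tapia-Garc\'ia and Venegas \cite[Lemma 3.1]{STV}. For a compact space and a continuous slope, they prove the representation formula by the same two inequalities, continuing steepest descent curves to the boundary by Zorn's lemma. Their curves come from an existence theorem of Drusvyatskiy, Ioffe and Lewis \cite{DIL}, which relies on compactness. By allowing the factor $\lambda$ and imposing the descent inequality only at the endpoint, we dispense with that theorem, with compactness, and with continuity of $f$.

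The proof below uses none of the cited results.

\section{Optical length function}

Admissible curves can be restricted, reversed and concatenated. Hence $L_f$ is symmetric, vanishes on the diagonal and obeys the triangle inequality. Also, for admissible $\gamma$,
\begin{equation}\label{along}
L_f(\gamma(t),\gamma(t'))\leq\int_t^{t'}f(\gamma(s))\,ds\quad\text{whenever }t\leq t',
\end{equation}
so $\gamma$ is continuous with respect to $L_f$ as well as $d$.

To reach $\pO$ from $x\in\Omega$, a curve must first cover a length of at least $d(x,\pO)$ inside $\Omega$, where $f\geq\alpha$. Thus, for an admissible curve starting at $x\in\Omega$,
\begin{equation}\label{inside}
I_f(\gamma)<\alpha\,d(x,\pO)\quad\Longrightarrow\quad\gamma\text{ lies in }\Omega.
\end{equation}
In particular, if $L_f(x,y)<\alpha\,d(x,\pO)$, then $y\in\Omega$ and $\alpha\,d(x,y)\leq L_f(x,y)$. So the quotient in \eqref{monge} is well defined, and $d$-continuity in $\Omega$ implies $L_f$-continuity there.

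\section{Monge subsolutions and supersolutions along curves}

We call $v:\Oba\to\R$ \emph{continuous along curves} if $v\circ\gamma$ is continuous for every admissible $\gamma$.

\begin{lem}[Subsolutions]\label{sub}
Let $v$ be a Monge subsolution that is continuous along curves. If $\gamma:[0,\ell]\to\Oba$ is admissible and $\gamma([0,\ell))\subset\Omega$, then
\[
|v(\gamma(0))-v(\gamma(\ell))|\leq I_f(\gamma).
\]
\end{lem}

\begin{proof}
By continuity we may assume that all of $\gamma$ lies in $\Omega$. Fix $\lambda>1$ and consider the continuous function
\[
\phi(t)=v(\gamma(t))+\lambda\int_0^tf(\gamma(s))\,ds.
\]
Let $t$ be the last time at which $\phi(t)\geq\phi(0)$. If $t<\ell$, the subsolution inequality at $\gamma(t)$ and \eqref{along} give $\phi(t')\geq\phi(t)$ for $t'$ slightly larger than $t$, a contradiction. Hence $t=\ell$, that is, $v(\gamma(0))-v(\gamma(\ell))\leq\lambda I_f(\gamma)$. Let $\lambda\to1$, and apply the result also to the reversed curve.
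\end{proof}

\begin{lem}[Supersolutions]\label{super}
Let $v$ be a Monge supersolution that is continuous along curves and bounded below on $\Oba$. Then
\[
v(x)\geq\inf_{y\in\pO}\{L_f(x,y)+v(y)\}\quad\text{for all }x\in\Omega.
\]
\end{lem}

\begin{proof}
After adding a constant, we have $v\geq0$. Fix $x\in\Omega$ and $0<\lambda<1$. Call an admissible curve $\gamma:[0,\ell]\to\Oba$ a \emph{descent} if $\gamma(0)=x$, $\gamma([0,\ell))\subset\Omega$ and
\begin{equation}\label{descent}
v(\gamma(\ell))+\lambda I_f(\gamma)\leq v(x).
\end{equation}
The curve of length zero at $x$ is a descent, and every descent satisfies $\alpha\ell\leq I_f(\gamma)\leq v(x)/\lambda$.

Order the descents by extension. If a nonempty chain has no longest member, its union is a curve in $\Omega$, parametrized by arc length on a bounded interval $[0,\ell)$. Since $\X$ is complete, it extends to $[0,\ell]$. The extended curve has cost at most $v(x)/\lambda$ by monotone convergence, so it is admissible. It inherits \eqref{descent} because $v$ is continuous along it. Thus every chain has an upper bound, and Zorn's lemma gives a maximal descent $\gamma$. Let $z$ be its endpoint.

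Suppose that $z\in\Omega$. The supersolution inequality at $z$ provides $z'\neq z$ with
\[
L_f(z,z')<\alpha\,d(z,\pO)\quad\text{and}\quad v(z')+\lambda L_f(z,z')<v(z).
\]
Both inequalities persist when $L_f(z,z')$ is replaced by the cost of a suitable $\sigma\in\Gamma_f(z,z')$. By \eqref{inside}, $\sigma$ lies in $\Omega$. Then $\gamma$ followed by $\sigma$ is a longer descent, contrary to maximality.

Hence $z\in\pO$, and \eqref{descent} together with $v(z)\geq0$ yields
\[
v(x)\geq\lambda\bigl(I_f(\gamma)+v(z)\bigr)\geq\lambda\inf_{y\in\pO}\{L_f(x,y)+v(y)\}.
\]
Let $\lambda\to1$.
\end{proof}

\section{Existence and uniqueness of Monge solutions}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} The function $u$ is a finite infimum of functions that are $1$-Lipschitz with respect to $L_f$. So it is $1$-Lipschitz, and in particular a Monge subsolution.

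Let $x\in\Omega$ and $0<r<\min\{1,\alpha\,d(x,\pO)\}$. Choose $y\in\pO$ and $\gamma\in\Gamma_f(x,y)$ with $I_f(\gamma)+g(y)<u(x)+r^2$. By \eqref{inside}, $I_f(\gamma)>r$. Let $z$ be the point of $\gamma$ at which the accumulated cost equals $r$. Then $L_f(x,z)\leq r$ and $u(z)\leq I_f(\gamma)-r+g(y)$, so
\[
u(x)-u(z)>r-r^2\geq(1-r)L_f(x,z).
\]
Letting $r\to0$ shows that $u$ is a supersolution. This proves (i).

\smallskip
\emph{Boundary values.} From now on assume the hypotheses of (ii) or of (iii). Since \eqref{uc} implies \eqref{uc-bdry}, the latter holds in both cases. By \eqref{compat}, $u=g$ on $\pO$. Therefore $|u(x)-g(y)|\leq L_f(x,y)$ for $x\in\Oba$ and $y\in\pO$, and \eqref{uc-bdry} gives \eqref{bdry}. In case (iii), the Lipschitz bound and \eqref{uc} also make $u$ uniformly continuous with respect to $d$.

We shall need the bound
\begin{equation}\label{radius}
R:=\sup_{x\in\Omega}\ \inf_{y\in\pO}L_f(x,y)<\infty.
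\end{equation}
It is immediate in case (ii). In case (iii), choose $r>0$ such that $L_f\leq1$ on pairs of points of $\Oba$ at distance at most $r$. Since $\X$ is a length space, any $x\in\Omega$ is joined to $\pO$ by a curve of length at most $D:=\operatorname{diam}\Oba+1$. Stopped at its first boundary point, this curve lies in $\Oba$. Cutting it into pieces of length at most $r$ gives $R\leq\lceil D/r\rceil$.

\smallskip
\emph{Uniqueness.} Let $v$ be a Monge solution that satisfies \eqref{bdry} and is $L_f$-upper semicontinuous in $\Omega$. The subsolution inequality gives lower semicontinuity, so $v$ is $L_f$-continuous at each point of $\Omega$. By \eqref{bdry}, $v=g$ on $\pO$ and $v$ is $d$-continuous at each point of $\pO$. Admissible curves are continuous in both senses, so $v$ is continuous along curves.

Let $x\in\Omega$, $y\in\pO$ and $\gamma\in\Gamma_f(x,y)$, and split $\gamma$ at its first boundary point $z$. By Lemma \ref{sub}, $|v(x)-g(z)|$ is at most the cost of the first piece. By \eqref{compat}, $|g(z)-g(y)|$ is at most the cost of the second. Adding these bounds and taking the infimum over $\gamma$, we obtain
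\[
g(y)-L_f(x,y)\leq v(x)\leq g(y)+L_f(x,y).
\]
The right inequality gives $v\leq u$. The left one gives $v\geq\inf g-R$, so Lemma \ref{super} applies and gives $v\geq u$. This proves (ii) and (iii).
\end{proof}

\begin{rmk}
The last paragraph of the proof uses only \eqref{compat} and \eqref{radius}. Under these two conditions, $u$ is therefore the only Monge solution that is continuous along curves and equals $g$ pointwise on $\pO$. Neither compactness nor uniform attainment of the boundary values is needed for this.
\end{rmk}

\subsection{The uniqueness class}
The following example shows that semicontinuity cannot be removed from Theorem \ref{main}.

\begin{example}\label{jump}
Take $\X=\R$, $\Omega=(-1,1)$, $f\equiv1$ and $g\equiv0$. All hypotheses of (ii) and (iii) hold, and $u(x)=1-|x|$. Define
\[
v(x)=\begin{cases}1+x&\text{if }-1\leq x\leq-1/2,\\ 1-x&\text{if }-1/2<x\leq1.\end{cases}
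\]
This bounded function satisfies \eqref{bdry}, and it clearly satisfies \eqref{monge} for $x\neq-1/2$. At $x=-1/2$, the quotient in \eqref{monge} equals $1$ on the left and tends to $-\infty$ on the right, so \eqref{monge} holds there too. Thus $v$ is a Monge solution with the same boundary values as $u$, but $v>u$ on $(-1/2,0)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BB}
H.~Brezis and F.~E. Browder, \emph{A general principle on ordered sets in nonlinear functional analysis}, Adv. Math. \textbf{21} (1976), 355--364.

\bibitem{BD}
A.~Briani and A.~Davini, \emph{Monge solutions for discontinuous Hamiltonians}, ESAIM Control Optim. Calc. Var. \textbf{11} (2005), 229--251.

\bibitem{DS}
A.~Daniilidis and D.~Salas, \emph{Determination of functions by metric slopes}, arXiv:2109.13721.

\bibitem{DIL}
D.~Drusvyatskiy, A.~D. Ioffe and A.~S. Lewis, \emph{Curves of descent}, SIAM J. Control Optim. \textbf{53} (2015), 114--138.

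\bibitem{Ek}
I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem{GHN}
Y.~Giga, N.~Hamamuki and A.~Nakayasu, \emph{Eikonal equations in metric spaces}, Trans. Amer. Math. Soc. \textbf{367} (2015), 49--66.

\bibitem{LSZ1}
Q.~Liu, N.~Shanmugalingam and X.~Zhou, \emph{Equivalence of solutions of eikonal equation in metric spaces}, J. Differential Equations \textbf{272} (2021), 979--1014.

\bibitem{LSZ2}
Q.~Liu, N.~Shanmugalingam and X.~Zhou, \emph{Discontinuous eikonal equations in metric measure spaces}, arXiv:2308.06872.

\bibitem{LW}
Q.~Liu and M.~B.~P. Wiranata, \emph{Stability and Perron's method for Monge solutions of eikonal equations in metric spaces}, arXiv:2608.18518.

\bibitem{NS}
R.~T. Newcomb II and J.~Su, \emph{Eikonal equations with discontinuities}, Differential Integral Equations \textbf{8} (1995), 1947--1960.

\bibitem{STV}
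D.~Salas, S.~Tapia-Garc\'ia and F.~Venegas M., \emph{The reach and limits of slope eikonal equations in compact spaces}, arXiv:2605.20486.

\end{thebibliography}

\end{document}
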